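# Weyl's law on ellipsoids and the curvature of Jacobi's action surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the eigenvalue counting function of the Laplace–Beltrami operator on an $n$-dimensional ellipsoid with distinct semi-axes, $n\ge2$. For every such ellipsoid we prove that the remainder in Weyl's law is $O(\Lambda^{n-2+2/(n+1)+\varepsilon})$. Up to $\varepsilon$, this is the Landau–Hlawka exponent of the lattice point problem. The proof relies on a variational formula for the actions of the geodesic flow, written in terms of a normalized differential on a real hyperelliptic curve. The formula shows that the frequency map is nondegenerate on every regular Liouville torus, and it controls the actions as the tori degenerate.

## 1. Introduction

Let us fix numbers $0<a_0<\dots<a_n$, $n\ge 2$, and the ellipsoid
$$\mathcal E=\{X\in\mathbb R^{n+1}:\ X_0^2/a_0+\dots+X_n^2/a_n=1\}$$
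with its induced metric. Let $N(\Lambda)$ be the number of eigenvalues of $\sqrt{-\Delta}$ not exceeding $\Lambda$. Put $c_{\mathcal E}=(2\pi)^{-n}\omega_n\operatorname{vol}\mathcal E$, where $\omega_n$ is the volume of the unit ball in $\mathbb R^n$. We are interested in the remainder $N(\Lambda)-c_{\mathcal E}\Lambda^n$.

Let us recall the spectral background. On any closed manifold the remainder is $O(\Lambda^{n-1})$ [12], and it is $o(\Lambda^{n-1})$ if the closed geodesics have measure zero [9]. On a flat torus one counts lattice points, and the classical bound of Landau and Hlawka [11] is $O(\Lambda^{n-2+2/(n+1)})$. Colin de Verdière [6] reduced the problem to a lattice count for integrable Laplacians with global action variables, and obtained $O(\Lambda^{2/3})$ for generic convex surfaces of revolution. Lapointe [16], building on [3], treated a large class of two-dimensional Liouville tori. Power savings are also known for compact Lie groups and products of spheres [21, 18, 13]. When the flow expands exponentially somewhere, the general microlocal methods gain only a logarithm [21, 4].

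The geodesic flow on $\mathcal E$ was integrated by Jacobi. However, $\mathcal E$ has no continuous symmetry, it carries hyperbolic closed geodesics, and its actions are singular along the separatrices. This leads to the following question.

* *Does the Landau–Hlawka estimate hold on an ellipsoid with distinct semi-axes?*

We answer it affirmatively, up to a factor $\Lambda^\varepsilon$, in all dimensions and with no genericity assumption.

**Theorem 1.** *For every ellipsoid $\mathcal E$ with distinct semi-axes and every $\varepsilon>0$,*
$$N(\Lambda)=c_{\mathcal E}\Lambda^n+O\big(\Lambda^{\,n-2+\frac2{n+1}+\varepsilon}\big).$$

A lattice estimate of this strength requires curvature of the energy surface in the action variables. For $n=2$ this is a question about the classical rotation function [14]. In general, nondegeneracy of the frequency map was known on an open dense set, by Knörrer [15] and Gomes–Zelditch [10]. Theorem 2 proves it on every regular torus. For billiards inside an ellipsoid, the corresponding statement was conjectured in [5] and proved in [7]. As in [7, 8], we read the frequencies as periods of a differential with one zero in each of several real intervals, and we vary one endpoint per interval. A related argument for the KdV frequencies is due to Krichever and Bikbaev–Kuksin [2].

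Pointwise nondegeneracy is not sufficient for Theorem 1. We may discard only a proportion $\Lambda^{-1+2/(n+1)}$ of the tori, so the curve has to be followed while up to four branch points collide at unrelated rates. Most of the paper deals with this uniformity.

**Organization of the paper.** Section 2 introduces the actions and the separated eigenfunctions, and Section 3 relates them. Section 4 contains the variational formula and Theorem 2. Section 5 collects estimates on degenerating curves, which Section 6 turns into a normal form of the action surface. Theorem 1 is proved in Section 7, and Section 8 gives some consequences.

We write $U\lesssim V$ if $U\le CV$, and $U\preceq V$ if $U\le C(\log\Lambda)^CV$. The two-sided versions are $\asymp$ and $\approx$. Constants may depend on $\mathcal E$, on $\varepsilon$, and on orders of differentiation. In the expression $\Lambda^{C\varepsilon}$, the constant $C$ depends only on $n$. We take $\varepsilon$ small and $\Lambda$ large. The letter $\eta$ denotes a small constant depending only on $\mathcal E$.

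## 2. Actions and separated eigenfunctions

### 2.1. Bands, gaps and actions

The caustic parameters of geodesics range over
$$\mathcal A=\{\alpha_1<\dots<\alpha_{n-1}:\ a_{k-1}<\alpha_k<a_{k+1}\}.$$
Put $A(\lambda)=\prod(\lambda-a_i)$, $R(\lambda)=\prod(\lambda-\alpha_k)$ and $Y=\sqrt{RA}$. For $1\le j\le n$, with $\alpha_0=-\infty$ and $\alpha_n=+\infty$, define the *bands* and the *actions*
$$B_j=[\max(a_{j-1},\alpha_{j-1}),\ \min(a_j,\alpha_j)],$$
$$J_j(\alpha)=\frac12\int_{B_j}\sqrt{\Big|\frac{\lambda R}{A}\Big|}\,d\lambda=\frac12\int_{a_{j-1}}^{a_j}\sqrt{\frac{\lambda\,((-1)^{n-j}R)_+}{|A|}}\,d\lambda .\tag{2.1}$$
Let $b_j$ and $c_j$ be the length and the midpoint of $B_j$, and let $\delta_k=|\alpha_k-a_k|$.

The regular tori correspond to the $2^{n-1}$ *chambers* of $\mathcal A$, where all $\delta_k>0$. In a chamber the bands are disjoint. Their endpoints, the *branch points*, are the roots of $RA$, and the gap between $B_k$ and $B_{k+1}$ has endpoints $a_k,\alpha_k$. We measure the distance to the separatrices by
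$$\tau(\alpha)=\min_k\ \delta_k(\delta_k+b_k)(\delta_k+b_{k+1}).$$
Below, $V$ denotes the absolute value of the Vandermonde determinant.

**Lemma 1.** *(a) The map $(E,\alpha)\mapsto EJ(\alpha)$ is injective on $(0,\infty)\times\mathcal A$. Any $n-1$ components of $J(\alpha)$ determine $\alpha$. Moreover, $|J|\asymp1$.*

*(b) In a chamber,*
$$\sigma(\alpha):=|\det(J,\partial_1J,\dots,\partial_{n-1}J)|=\mathrm{const}\cdot V(\alpha)\int_{B_1\times\dots\times B_n}V(\lambda)\prod_j\frac{\sqrt{\lambda_j}\,d\lambda_j}{|Y(\lambda_j)|}>0 .$$

*(c) If $\kappa\ge1/\Lambda$, then $J(\{\tau\le\kappa\})$ can be covered by $\preceq\kappa\Lambda^{n-1}$ balls of radius $1/\Lambda$.*

*Proof.* (a) By (2.1), the equality $EJ_j(\alpha)=\tilde EJ_j(\tilde\alpha)$ forces a zero of $E^2R-\tilde E^2\tilde R$ in $(a_{j-1},a_j)$. This polynomial has degree at most $n-1$, and at most $n-2$ if $E=\tilde E$. This proves the first two claims.

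For $\deg P\le n-1$ and $t_j\in(a_{j-1},a_j)$, the coefficient of $\lambda^{n-1}$ in $P$ equals
$$\sum_j\frac{(-1)^{n-j}P(t_j)}{\prod_{i\ne j}|t_j-t_i|}.\tag{2.2}$$
Taking $P=R$, we see that the continuous map $J$ does not vanish on the closure of $\mathcal A$.

(b) We have $J_j=\frac12(-1)^{n-j}\int_{B_j}R\sqrt\lambda\,d\lambda/|Y|$. The derivative $\partial_kJ_j$ is obtained by replacing the numerator $R$ by $-\frac12R/(\lambda-\alpha_k)$. In the monomial basis, the polynomials $R$ and $R/(\lambda-\alpha_k)$ have determinant $\pm V(\alpha)$.

(c) The $k$-th term in the definition of $\tau$ is $\gtrsim|R(a_k)|$. The set where $\prod_l|a_k-\alpha_l|\le C\kappa$ has volume $\preceq\kappa$. As $R(a_k)$ is Lipschitz in $\alpha$, the set $\{\tau\le\kappa\}$ meets $\preceq\kappa\Lambda^{n-1}$ grid cubes of side $1/\Lambda$. A change of $\alpha_l$ by $t\le1/\Lambda$ changes the last integrand in (2.1) by $\lesssim t\,(|\lambda-\alpha_l|+t)^{-1/2}|A|^{-1/2}$. So the image of each cube has diameter $\preceq1/\Lambda$. $\Box$

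On the open cone over the image of a chamber, we define the smooth homogeneous Hamiltonian $h$ by $h(EJ(\alpha))=E$.

### 2.2. Separation of variables

The elliptic coordinates $\lambda_j\in[a_{j-1},a_j]$ are given by
$$X_i^2=a_i\prod_j(a_i-\lambda_j)\Big/\prod_{l\neq i}(a_i-a_l).$$
Put $dy_j=\frac12\sqrt{\lambda_j/|A(\lambda_j)|}\,d\lambda_j$. Then $\lambda_j=f_j(y_j)$, where $f_j$ is analytic on a segment and $f_j'$ vanishes at both ends. The metric is $\sum g_j\,dy_j^2$ with $g_j=\prod_{i\ne j}|f_j-f_i|$. The volume form is $V(f)\,dy$, and $\Delta=\sum g_j^{-1}\partial_{y_j}^2$.

Fix parities $\varpi\in\{0,1\}^{n+1}$ under the reflections $X_i\mapsto-X_i$. For a real polynomial $P$ of degree at most $n-1$, consider
$$u_j''+(-1)^{n-j}P(f_j)\,u_j=0,\qquad j=1,\dots,n.\tag{2.3}$$
At an end where $f_j=a_i$, impose the Neumann condition if $\varpi_i=0$ and the Dirichlet condition if $\varpi_i=1$.

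The determinant of this $n$-parameter Sturm–Liouville problem is $\pm V(f)$, which has no zeros in the open box. For such right definite problems we use the oscillation and completeness theorems, [1, Theorem 5.5.1] and [19, Theorem 6.8.3]:

*For each $m\in\mathbb Z_{\ge0}^n$ there is exactly one $P=P_m$ for which (2.3) has solutions $u_j$ with $m_j$ interior zeros. The products $\prod u_j(y_j)$ form an orthogonal basis of $L^2(V(f)\,dy)$.*

These products extend smoothly to $\mathcal E$, by the argument given in [20] for $n=2$. In the variable $\lambda$, all equations (2.3) become $4(A/\lambda)u''+2(A/\lambda)'u'=Pu$, with exponents $0$ and $\frac12$ at each $a_i$. Up to constant factors, therefore, $u_j=U(\lambda_j)\prod_i|\lambda_j-a_i|^{\varpi_i/2}$, with a single function $U$ analytic on $[a_0,a_n]$. The product is a multiple of $\prod X_i^{\varpi_i}\prod U(\lambda_j)$. It is analytic, since the elementary symmetric functions of the $\lambda_j$ are affine in the $X_i^2$.

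By (2.2), the eigenvalue $\Lambda_m^2$ is the coefficient of $\lambda^{n-1}$ in $P_m$. Thus the pairs $(\varpi,m)$ label the whole spectrum. We omit the constant eigenfunction and suppress $\varpi$ in the notation.

**Lemma 2.** *We have $P_m=\Lambda_m^2\prod_k(\lambda-\alpha_k^m)$ with $\alpha^m\in\mathcal A$. If $m'\ge m$ componentwise, then $\Lambda_{m'}\ge\Lambda_m$.*

*Proof.* Multiplying (2.3) by $u_j$ and integrating shows that $(-1)^{n-j}P_m$ is positive somewhere in $(a_{j-1},a_j)$. This locates the roots. If $m_j'\ge m_j$, Sturm comparison shows that $(-1)^{n-j}(P_{m'}-P_m)\ge0$ somewhere in this interval. Now apply (2.2). $\Box$

## 3. Bohr–Sommerfeld rules

In a chamber, assign to each end of $B_j$ the number $\frac14$ if it is a caustic $\alpha_k$, and $\varpi_i/2$ if it is $a_i$. Let $\vartheta_j$ be the sum over the two ends.

**Lemma 3.** *(a) For all $m$, $\ |\Lambda_mJ(\alpha^m)-\pi m|\lesssim\log(2+\Lambda_m)$.*

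*(b) If $\Lambda_m\asymp\Lambda$ and $\kappa=\min(\tau,J_1,\dots,J_n)(\alpha^m)\ge1/\Lambda$, then*
$$|\Lambda_mJ(\alpha^m)-\pi(m+\vartheta)|\preceq(\Lambda\kappa)^{-1}.$$

*Proof.* Fix $j$ and write (2.3) as $u''+\Lambda_m^2Qu=0$.

(a) The function $Q$ has a bounded number of intervals of monotonicity. The set $\{\Lambda_m^2Q\le1\}$ contributes $O(1)$ to both $m_j$ and $\Lambda_mJ_j$. On its complement, the angle $\arctan(\Lambda_m\sqrt Q\,u/u')$ has derivative $\Lambda_m\sqrt Q+O(|Q'/Q|)$. The error integrates to $O(\log(2+\Lambda_m))$.

(b) At each end of $B_j$ that is a caustic $\alpha_k$, remove a segment of length $\eta\min(\delta_k,b_j)$. Call the remaining segment $B'$. Put
$$d(\lambda)=\min_k|\lambda-\alpha_k|,\qquad M(\lambda)=d\sqrt{|R|/(|A|+d)} .$$
We claim that $M\gtrsim\kappa$ on $B'$.

Suppose first that $d\ge\eta b_j/2$. Then $|R|\lesssim|R(\lambda)|$ on $B_j$, and $\int_{B_j}|A|^{-1/2}\lesssim b_j(|A(\lambda)|+b_j)^{-1/2}$. Hence $J_j\lesssim M(\lambda)$.

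Otherwise $\lambda$ is close to one end, say the right one, and the nearest caustic is $\alpha_j$. The definition of $B'$ gives $\eta\delta_j\le d$ and $\delta_j<b_j$. Then $|A|\lesssim d$ and $|R|\gtrsim d(\delta_j+b_j)(\delta_j+b_{j+1})$, so $M\gtrsim\tau$. This proves the claim.

On $B'$ put $W=Q^{1/4}u$ and $Z=\Lambda_m\int\sqrt Q\,dy$, and define an angle $\varphi$ by $\tan\varphi=W/W_Z$. It crosses multiples of $\pi$ exactly at the zeros of $u$, and
$$\frac{d\varphi}{dy}=\Lambda_m\sqrt Q+\Lambda_m^{-1}Q^{-1/4}(Q^{-1/4})''\sin^2\varphi .$$
Since $f_j'^2\asymp|A|$ and $|f_j''|\lesssim1$, we have $|Q''/Q|+|Q'/Q|^2\lesssim(|A|+d)/d^2$. The integral of the last term is therefore at most
$$C\int_{B'}\frac1{\Lambda M}\Big(\frac1d+\frac1{\sqrt{d|A|}}\Big)d\lambda\preceq\frac1{\Lambda\kappa}.$$
Here we used $d\gtrsim\Lambda^{-2}$ on $B'$, which follows from $\delta_k\gtrsim\tau$ and $b_j\gtrsim J_j^2$.

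At an end $a_i$ we have $Q'=0$. So, modulo $\pi$, the angle $\varphi$ equals $0$ in the Dirichlet case and $\pi/2$ in the Neumann case.

At a caustic end we use the Airy approximation [17, Chapter 11, §3] in the following form. *Let $Q$ be holomorphic in $|t|<2$, real for real $t$, with $|Q(t)/t-1|\le\frac12$. Let $u\not\equiv 0$ solve $u''+L^2Qu=0$, with $uu'\ge0$ at $t=-1$. Then, uniformly for large $L$, its angle at $t=1$ is $\frac\pi4+L\int_0^1\sqrt Q+O(1/L)$, the lift being the one that counts the zeros in $(-1,1]$.*

Rescale $y$ so that the removed segment becomes $[0,1]$. The hypothesis on $Q$ holds for small $\eta$, and $L\asymp\Lambda M\gtrsim\Lambda\kappa$. The sign condition holds because a Dirichlet or Neumann solution grows in absolute value across the region $Q<0$. Adding the contributions of $B'$ and the two ends proves (b) when $\Lambda\kappa$ is large. When $\Lambda\kappa$ is bounded, (b) follows from (a). $\Box$

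## 4. Frequencies as periods. A variational formula

Let $\alpha$ lie in a chamber. Cut the plane along $(-\infty,0]$ and the bands, and choose the branch $Y\sim\lambda^n$. There is a unique monic polynomial $q$ of degree $n$ such that
$$\int_{B_j}\frac{q(\lambda)\,d\lambda}{\lambda^{3/2}|Y(\lambda)|}=0,\qquad j=1,\dots,n.\tag{4.1}$$
Indeed, these conditions force a zero inside each band, so no nonzero polynomial of lower degree satisfies them. Thus $q=\prod(\lambda-\gamma_j)$ with $\gamma_j\in\operatorname{int}B_j$. Define
$$\Theta(\lambda)=\frac12\int_\lambda^\infty\frac{q(t)\,dt}{t^{3/2}Y(t)},\qquad S(\lambda)=\frac{\lambda^{1/2}R}{Y}.$$
By (4.1), $\Theta$ is single-valued in the cut plane and takes the same value $\theta_j$ at both ends of $B_j$. Put $\nu_j=2\theta_j/\pi$.

Since $q/Y>0$ at real points outside the bands, $\Theta$ decreases there for $\lambda>0$. The values $\Theta(a_0/2)$ and $\Theta(2a_n)$ can be estimated along paths far from the bands. Therefore
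$$C\ge\nu_1>\dots>\nu_n\ge1/C.\tag{4.2}$$

Near $0$, both $\lambda^{1/2}\Theta$ and $\lambda^{-1/2}S$ are holomorphic, and both $\Theta$ and $S$ change sign across the negative axis. So $\Theta S$ is holomorphic off the bands, and $\Theta S\sim1/\lambda$ at infinity. Across $B_j$, both $\Theta-\theta_j$ and $S$ change sign. Hence
$$\Psi_j=(\Theta-\theta_j)S$$
is holomorphic near $B_j$. At a caustic end $\alpha_k$ of $B_j$ we have $\Theta-\theta_j\sim2(\lambda-\alpha_k)\Theta'$, which gives
$$\Psi_j(\alpha_k)=0,\qquad\Psi_j'(\alpha_k)=-\frac{q(\alpha_k)}{\alpha_kA(\alpha_k)}.\tag{4.3}$$

Let $D_\beta$ be disjoint closed discs avoiding $(-\infty,0]$, each meeting exactly one band $B_{j(\beta)}$. Let $\tilde R$ be a monic complex polynomial of degree $n-1$. Suppose that the roots of $R$ and $\tilde R$ lie inside the discs, equally many in each. Then $\phi=(\tilde R/R)^{1/2}$ is holomorphic outside the discs, with $\phi(\infty)=1$.

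The upper boundary value of $S$ on each band is $-i|S|$. The analytic continuation of the actions to $\tilde R$ is thus
$$\tilde J_j=\frac1{4i}\oint_{C_j}S\phi\,d\lambda,\tag{4.4}$$
where $C_j$ encircles $B_j$ and the discs that meet it.

**Proposition 1.** *We have*
$$\nu\cdot\tilde J=1-\sum_\beta\frac1{2\pi i}\oint_{\partial D_\beta}\Psi_{j(\beta)}\,\phi\,d\lambda .\tag{4.5}$$

*Proof.* The residue at infinity gives $\sum_j\oint_{C_j}\Theta S\phi\,d\lambda=2\pi i$. On $C_j$, write $\Theta S=\theta_jS+\Psi_j$. The first terms contribute $2\pi i\,\nu\cdot\tilde J$. In the second terms, the contours contract to the circles $\partial D_\beta$. $\Box$

**Theorem 2.** *At every point of every chamber, $\nabla h=\nu$ and*
$$d^2h(dJ,dJ)=\frac14\sum_{k=1}^{n-1}\frac{q(\alpha_k)}{\alpha_kA(\alpha_k)}\,d\alpha_k^2 .$$
*The $k$-th coefficient is nonzero and has the sign of $\alpha_k-a_k$.*

*Proof.* Take small discs about the $\alpha_k$ and expand $\phi$ in the increments $\Delta\alpha_k$. By (4.3) and (4.5),
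$$\nu\cdot\tilde J=1-\frac18\sum_k\frac{q(\alpha_k)}{\alpha_kA(\alpha_k)}(\Delta\alpha_k)^2+O(|\Delta\alpha|^3).$$
So $\nu\cdot J=1$ and $\nu\cdot dJ=0$, which means $\nu=\nabla h$. Differentiating $h(J)=1$ twice gives the formula. Finally, $q(\alpha_k)$ has sign $(-1)^{n-k}$, and $A(\alpha_k)$ has sign $(-1)^{n-k}\operatorname{sgn}(\alpha_k-a_k)$. $\Box$

## 5. Degenerating curves. Useful estimates

In Sections 5 and 6 we assume $\tau\gtrsim1/\Lambda$. The bands may be arbitrarily short.

**Lemma 4.** *Let $t_i\in B_i$ for $i\ne j$, and put $\omega(\lambda)=\prod_{i\ne j}|\lambda-t_i|/|Y(\lambda)|$. Then $\int_{B_j}\omega\preceq b_j\,\omega(c_j)$. Moreover,*
$$|\lambda-\gamma_j|\approx|\lambda-c_j|\qquad\text{for real }\lambda\notin\operatorname{int}B_j.\tag{5.1}$$

*Proof.* Write $B_i=[e_i,e_i']$ and consider the left half of $B_j$. If $j>1$, the bands on the left contribute to $\omega$ the factor
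$$\frac1{\sqrt{\lambda-e'_{j-1}}}\cdot\frac{\lambda-t_1}{\sqrt{\lambda-e_1}}\prod_{1<i<j}\frac{\lambda-t_i}{\sqrt{(\lambda-e_i)(\lambda-e'_{i-1})}} .$$
All fractions except the first increase with $\lambda$. The factors coming from the right are comparable to their values at $c_j$. Hence, for $0<t\le b_j/2$,
$$\omega(e_j+t)\lesssim\omega(c_j)\sqrt{\frac{b_j(b_j+\delta_{j-1})}{t\,(t+\delta_{j-1})}} ,$$
where the factors containing $\delta_{j-1}$ are omitted if $j=1$. The right half is symmetric, and integration gives the first claim.

On the middle half of $B_j$ we have $\omega\asymp\omega(c_j)$. By (4.1), $\gamma_j$ is the barycentre of $\lambda^{-3/2}\omega\,d\lambda$ on $B_j$ when $t_i=\gamma_i$. So its distance to both ends is $\succeq b_j$, which is (5.1). $\Box$

The next lemma bounds the Gaussian curvature of the action surface from below.

**Lemma 5.** $\ \sigma(\alpha)^2\preceq\prod_k|q(\alpha_k)/A(\alpha_k)|$.

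*Proof.* Applying Lemma 4 to one variable after another in Lemma 1(b), we get
$$\sigma\preceq V(\alpha)V(c)\prod_jb_j/|Y(c_j)|.$$
Place the charge $Z=1$ at each $\alpha_k$, the charge $Z=\frac12$ at each $a_i$, and the charge $Z=-1$ at each $c_j$. By (5.1),
$$\sigma^{-2}\prod_k\Big|\frac{q(\alpha_k)}{A(\alpha_k)}\Big|\succeq\prod_jb_j^{-2}\prod_{\{t,t'\}}|t-t'|^{-2Z(t)Z(t')},$$
where the last product runs over pairs of charged points. The three pairs within $B_j$ contribute $\asymp b_j^2$. (If neither end is a caustic, then $b_j\asymp1$.)

Now take two bands of lengths $b\le b'$ at distance $d$. Let $Z,Z'\in\{\frac12,1\}$ be the charges of the facing ends. Let $-W$ and $-W'$ be the total remaining charges of the two bands, so that $W,W'\in\{0,\frac12\}$. The pairs joining the two bands contribute
$$\asymp d^{-2ZZ'}(d+b)^{2WZ'}(d+b')^{2(Z-W)W'}\ \ge\ d^{-2(Z-W)(Z'-W')}\gtrsim1.\qquad\Box$$

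## 6. Charts on the action surface

### 6.1. Construction of the charts

Fix a point $\alpha$ of a chamber, the *centre* of the chart, and write $\tau=\tau(\alpha)$. Let $d_j$ be the distance from $B_j$ to the other bands. Call $B_j$ *short* if $b_j\le\eta^2d_j$. We group the caustics into blocks $\beta$, each with a disc $D_\beta$ of centre $p_\beta$ and radius $r_\beta$:

* The one or two caustic ends of a short band $B_j$ form a block, with $p_\beta=c_j$ and $r_\beta=\eta d_j$.
* A caustic end $\alpha_k$ of any other band $B_j$ forms a block by itself, with $p_\beta=\alpha_k$ and $r_\beta=\eta\min(\delta_k,b_j)$.

The discs are disjoint, and the branch points outside $D_\beta$ are at distance at least $r_\beta/\eta$ from $p_\beta$. Factor $R=\prod R_\beta$ accordingly. In degree one and degree two, respectively, put
$$R_\beta^z=R_\beta+r_\beta z_\beta,\qquad R_\beta^z=R_\beta+r_\beta z_{\beta,1}(\lambda-p_\beta)+r_\beta^2z_{\beta,2}.$$
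The *chart* is the complex ball $|z|\le\eta^4$. On it, formula (4.4) with $\tilde R=\prod R_\beta^z$ defines a holomorphic map $J(z)$. A *chamber point* is a real $z$ for which the roots of $\tilde R$ lie in the chamber of $\alpha$.

We also use the weighted coordinates
$$x_\beta=\sqrt{s_\beta}\,z_\beta,\qquad s_\beta=r_\beta^2\,\frac{\prod_j(|p_\beta-c_j|+r_\beta)}{\prod_i(|p_\beta-a_i|+r_\beta)} .$$
Gradients are always taken in $x$. Finally, let $\rho_k$ be the distance from $\alpha_k$ to the bands not containing it.

**Lemma 6.** *(a) If $\alpha_k\in\beta$, then $r_\beta\asymp\rho_k$, and $\delta_l+|p_\beta-a_l|\lesssim r_\beta$ for some $l$.*

*(b) $\tau\lesssim s_\beta\lesssim1$.*

*(c) Among chamber points of the chart, the distance between two branch points varies by a bounded factor, unless they are the ends of one short band. In particular, this holds for $\tau$ and the $\rho_k$.*

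*(d) A real point $z$ is a chamber point if and only if all $J_j(z)>0$.*

*Proof.* (a) For a short band, $d_j\le\rho_k\le d_j+b_j$, and we take the adjacent gap with $\delta_l=d_j$. If the band is not short and $\delta_k\le b_j$, then $\rho_k=\delta_k$ and we take $l=k$. In the remaining case $b_j\le\rho_k\le b_j+d_j\lesssim b_j$, and we again take $\delta_l=d_j$.

(b) With $l$ as in (a), the denominator of $s_\beta$ is $\asymp r_\beta$. The factors of the numerator are $\gtrsim b_j+r_\beta$ for $j=l,l+1$, and are $\gtrsim1$ otherwise. Now use $r_\beta\gtrsim\delta_l$.

(c) The roots of $R_\beta^z$ stay within $O(\eta r_\beta)$ of $p_\beta$.

(d) One can leave the chamber only by collapsing a short band $B_j$. If its ends are $a_i$ and $\alpha_k$, and $b$ is its signed length, then
$$J_j=\tfrac12\,b\int_0^1\sqrt{(1-t)/t}\;f(a_i+t(\alpha_k-a_i))\,dt .$$
If both ends are caustics and $R_\beta^z=(\lambda-u)^2-v$, then
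$$J_j=\tfrac12\,v\int_{-1}^1\sqrt{1-t^2}\,f(u+t\sqrt v)\,dt .$$
In both cases $f$ collects the remaining factors of the integrand, and $f=f(p_\beta)(1+O(\eta))$ on the disc, with $f(p_\beta)>0$. The formulas persist by analytic continuation. So $J_j$ has the sign of $b$, respectively of $v$. $\Box$

### 6.2. Normal form

We write $\mathcal Q[\zeta]=\zeta^t\mathcal Q\zeta$.

**Proposition 2.** *Let $z^0$ be a chamber point with frequency vector $\nu^0$. Then*
$$\Phi^0(z):=\nu^0\cdot J(z)=1+\sum_\beta\mathcal Q^0_\beta(z)[x_\beta-x_\beta^0],\tag{6.1}$$
*where the symmetric matrices $\mathcal Q^0_\beta$ are holomorphic and uniformly bounded on the chart. There are numbers $k_\beta$ with $|k_\beta|\approx1$ such that, in degree one and degree two respectively,*
$$\mathcal Q^0_\beta(z^0)[\zeta]=k_\beta\zeta^2,\qquad\mathcal Q^0_\beta(z^0)[\zeta]=k_\beta\big(\zeta_1\zeta_2+O(\sqrt\eta\,|\zeta|^2)\big).\tag{6.2}$$
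*The last implied constant is independent of $\eta$.*

*Proof.* Apply Proposition 1 at $z^0$ with the discs of the chart. Fix a block $\beta$ on the band $B_j$, and write $p,r,s$ for $p_\beta,r_\beta,s_\beta$.

On the disc, $|q|\lesssim\Pi:=\prod_i(|p-c_i|+r)$. Integrate $\Theta'$ from the end of the band outward along the real axis, and then along $\partial D_\beta$. On the real segment, $1/Y$ has an integrable square root singularity. For a short band of length $b$, the factor $|\lambda-\gamma_j|/\sqrt{|\lambda-e_j||\lambda-e_j'|}$ is at most $\sqrt{(t+b)/t}$ at distance $t$ from the band, so it integrates to $O(r)$. In all cases $|\Theta-\theta_j|\lesssim r\Pi/|Y|$ on $\partial D_\beta$. Hence on this circle
$$|\Psi_j|\lesssim r\Pi/|A|\asymp s/r .\tag{6.3}$$

Write $\phi=\sqrt{1+v}\;\hat\phi$, where $v=R^z_\beta/R_\beta^{z^0}-1$. The function $\hat\phi$ is holomorphic and bounded on $D_\beta$. The function $v$ is linear in $z_\beta-z_\beta^0$ and is $O(|z_\beta-z^0_\beta|)$ on the circle. By (4.3), $\Psi_j(1+v/2)\hat\phi$ is holomorphic in the disc. So only the terms of order at least two in $v$ contribute to (4.5). Together with (6.3), this proves (6.1).

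In degree one, $|k_\beta|=r^2|q(\alpha_k)|/(8s\,\alpha_k|A(\alpha_k)|)$. This is $\approx1$ by (5.1) and Lemma 6(c). For a short band, its length cancels between $q(\alpha_k)$ and $A(\alpha_k)$.

In degree two, write $\Theta'=f_1\cdot(\lambda-\gamma_j)(R_\beta^{z^0})^{-1/2}$ and $S=f_2\cdot(R_\beta^{z^0})^{1/2}$. On the disc $f_i=f_i(p)(1+O(\eta))$, and $|f_1f_2|(p)\approx s/r^3$ by (5.1). The band lies within $O(\eta r)$ of $p$. Integrating as before, we find on the circle
$$\Psi_j=(f_1f_2)(p)\,(\lambda-p)^2\big(1+O(\eta\log(1/\eta))\big).$$
Inserting this into $s\,\mathcal Q_\beta^0(z^0)[z_\beta-z^0_\beta]=\frac1{16\pi i}\oint\Psi_jv^2\,d\lambda$ gives (6.2). $\Box$

We now pass from the normal $\nu^0$ to arbitrary covectors. A chamber point is called *inner* if $|z|\le\Lambda^{-\varepsilon}$.

**Lemma 7.** *Let $x^0$ be an inner point, let $\xi\in\mathbb R^n$, and put $G=|\nabla(\xi\cdot J)(x^0)|$. Then $\xi=t\nu^0+\xi'$ with $|\xi'|\preceq G/\sqrt\tau$. For $|z|\le\eta^4/2$ and $w=x-x^0$, the function $H=\xi'\cdot J$ satisfies*
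$$|H|\preceq\frac G{\sqrt\tau}\big(\tau+|w|^2\big),\qquad|\nabla_\beta H|\preceq\frac G{\sqrt\tau}\Big(\sqrt\tau+|w_\beta|+\frac{|w|^2}{\sqrt{s_\beta}}\Big).\tag{6.4}$$

*Proof.* Put $\varrho=\sqrt\tau(\log\Lambda)^{-C_0}$. For each coordinate vector $\mathbf e_l$, one of the points $x^0\pm\varrho\,\mathbf e_l$ is a chamber point, since for a short band one sign increases its length. Call this point $x^l$, and let $\nu^l,\Phi^l,\mathcal Q^l$ be the corresponding objects of Proposition 2. By (6.1), Cauchy's estimates and Lemma 6(b),
$$\nabla\Phi^l(x^0)=\mp2\varrho\,\big(\mathcal Q_\beta^l(z^l)\mathbf e_l+O(\varrho/\sqrt\tau)\big),$$
where $\beta$ is the block of $\mathbf e_l$.

By (6.2), the matrix with columns $\mathcal Q_\beta^l(z^l)\mathbf e_l$ has an inverse of norm $\preceq1$. For $C_0$ large we can therefore write $\nabla(\xi\cdot J)(x^0)=\sum t_l\nabla\Phi^l(x^0)$ with $|t_l|\preceq G/\sqrt\tau$. Put $\xi'=\sum t_l(\nu^l-\nu^0)$. Then $\xi-\xi'$ is normal to the action surface at $x^0$, so it is a multiple of $\nu^0$. The bounds follow from (4.2) and (6.1). $\Box$

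**Corollary 1.** *Let $x^0$ be an inner point. The Jacobian $\sigma_x=\det(J,\partial_xJ)$ satisfies $|\sigma_x|\preceq1$ on a complex ball about $x^0$ of radius $\succeq\sqrt\tau$. The points $EJ(x)$, with $E>0$ and $x$ a real point of the chart, cover a ball about $J(x^0)$ of radius $\succeq\tau$.*

*Proof.* The ratio $\sigma^2/|\det\operatorname{Hess}\Phi^0|$ at $x^0$ does not depend on the coordinates. It is $\preceq1$ by Theorem 2 and Lemma 5. In the coordinates $x$ the Hessian is bounded, so $|\sigma_x(x^0)|\preceq1$.

Let $\nu^0,\xi^1,\dots,\xi^{n-1}$ be the basis dual to $J(x^0),\partial_{x_l}J(x^0)$. For $\xi=\xi^l$, Lemma 7 applies with $G=1$ and $|t|=|H(x^0)|\preceq\sqrt\tau$. Consequently, the linear map
$$\mathcal L=(\nu^0,\tau^{-1/2}\xi^1,\dots,\tau^{-1/2}\xi^{n-1})$$
has norm $\preceq1/\tau$. The map $(E,\zeta)\mapsto E\,\mathcal LJ(x^0+\sqrt\tau\,\zeta)$ is holomorphic and $\preceq1$ on a fixed ball about $(1,0)$, and its differential there is the identity. By Cauchy's estimates, the differential stays close to the identity on a ball of radius $\succeq1$. Both claims follow. $\Box$

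## 7. Proof of Theorem 1

Put
$$\mu=\Lambda^{-\frac{n-1}{n+1}} .$$
We have to bound the remainder by $\mu\Lambda^{n-1+C\varepsilon}$.

### 7.1. A partition of unity

Fix a chamber. By Lemma 6(a), each $\alpha_k$ is within $O(\rho_k)$ of some $a_l$. Sort the points with $\tau\ge\mu$ by the dyadic size of each $\rho_k$ and by the position of each $\alpha_k$ up to a small multiple of $\Lambda^{-\varepsilon}\rho_k$. This gives $O(\Lambda^{C\varepsilon})$ classes. Choose a centre in each class, with chart coordinate $z^{(i)}$. The class then lies in $\{|z^{(i)}|\le\frac12\Lambda^{-\varepsilon}\}$.

Let $0\le\phi_0\le1$ be a bump function supported in the unit ball and equal to $1$ on the ball of radius $\frac12$. Put
$$\phi_i=\phi_0(\Lambda^\varepsilon z^{(i)}),\qquad\chi_l=\phi_l\prod_{i<l}(1-\phi_i).$$
In the product we keep only those $i$ for which the supports of $\phi_i$ and $\phi_l$ meet in the chamber. On the chamber $0\le\sum\chi_l\le1$, and the sum equals $1$ where $\tau\ge\mu$.

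For such $i$ and $l$, the two centres have comparable $\rho_k$, and their $k$-th caustics differ by $o(\rho_k)$. For $z^{(l)}$ in a fixed small complex ball, the roots therefore stay well inside the discs of chart $i$. So $z^{(i)}$ is a bounded holomorphic function of $z^{(l)}$ there. By Lemma 6(b), in chart $l$,
$$|\partial_x^\gamma\chi_l|\lesssim(\Lambda^{C\varepsilon}/\sqrt\tau)^{|\gamma|}.\tag{7.1}$$
We also regard $\chi_l$ as a function of $I=EJ(\alpha)$, equal to zero outside the cone of the chamber.

Next take a nonnegative dyadic partition of unity on $[\mu\Lambda,C\Lambda]^n$, with $C$ large, by functions
$$\psi(I)=\prod_j\psi_0\Big(\frac{I_j}{\mu_j\Lambda}\Big),\qquad\operatorname{supp}\psi_0\subset[\tfrac12,2],\quad\mu\le\mu_j\lesssim1 .$$
A *piece* is a product $\chi\psi$ with $\chi=\chi_l$. Its *size* is $\kappa=\min(\tau,\mu_1,\dots,\mu_n)\ge\mu$, where $\tau$ refers to the centre of the chart. There are $O(\Lambda^{C\varepsilon})$ pieces.

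The set of $\alpha$ for which $\chi\psi(EJ(\alpha))\ne0$ for some $E\asymp\Lambda$ satisfies
$$\int\sigma\,d\alpha\preceq\kappa .\tag{7.2}$$
Indeed, $\sigma\,d\alpha=\nu_l^{-1}\prod_{j\ne l}dJ_j$ for any $l$, and this projection is injective by Lemma 1(a). If $\kappa=\mu_j$, choose $l\ne j$ and use (4.2). If $\kappa=\tau$, use Lemma 1(c).

### 7.2. Lattice sums

**Proposition 3.** *Let $1\le K\le\Lambda$. Let $g$ be smooth and supported in $[-2\Lambda^\varepsilon,2\Lambda^\varepsilon]$, with $\|g\|_1\lesssim1$ and $\|g^{(p)}\|_1\lesssim K^{p-1}$ for $p\ge1$. Then, for every piece and every $\vartheta\in\mathbb R^n$,*
$$\sum_{I\in\pi(\mathbb Z^n+\vartheta)}\chi\psi(I)\,g(\Lambda-h(I))=\pi^{-n}\!\int\chi\psi\,g(\Lambda-h)\,dI+O\Big(\Lambda^{n-1+C\varepsilon}(K/\Lambda)^{\frac{n-1}2}\Big).$$

*Proof.* By Poisson summation, we have to estimate the Fourier integrals of $\chi\psi\,g(\Lambda-h)$ at the nonzero $\xi_0\in2\mathbb Z^n$. Put $T=\Lambda|\xi_0|$ and $r=T^{-1/2+\varepsilon}$. A quantity is *negligible* if it is $O(T^{-p})$ for every $p$. Since $\tau\ge\mu$,
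$$T^\varepsilon r/\sqrt\tau\le\Lambda^{2\varepsilon-1/(n+1)}.\tag{7.3}$$

Use the variables $(E,x)$, and split $\chi$ by a smooth partition subordinate to cubes of side $\asymp r$ in $x$. Keep only the cubes containing an inner point. By Lemma 6(d), $\psi(EJ(x))$ vanishes outside the chamber, so we may integrate over the entire cubes.

Now expand $\psi$ into its Fourier integral. We have $\|\hat\psi\|_1\lesssim1$, and the mass of $\hat\psi$ outside the ball of radius $|\xi_0|/2$ is negligible. So it suffices to bound, for real $\xi$ with $|\xi-\xi_0|\le|\xi_0|/2$, the sum over the cubes of
$$\iint\tilde\chi(x)\,\sigma_x\,g(\Lambda-E)\,E^{n-1}e^{iEF(x)}\,dx\,dE,\qquad F=\xi\cdot J.\tag{7.4}$$
Here $\tilde\chi$ is $\chi$ times the cutoff of the cube. By (7.1), (7.3) and Corollary 1, $r^{|\gamma|}|\partial^\gamma(\tilde\chi\sigma_x)|\preceq1$.

In each cube choose an inner point $x^0$ and write $F=t\Phi^0+H$ as in Lemma 7. Call the cube *stationary* if $G\le T^\varepsilon r|\xi|$.

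*Non-stationary cubes.* We have $|t|=|F(x^0)-H(x^0)|\preceq|\xi|+G\sqrt\tau$. By (6.1) and (6.4), $|F-t|\preceq|\xi|\tau+G\sqrt\tau$ on a complex ball about $x^0$ of radius $\asymp\sqrt\tau$. For $|\gamma|\ge2$, Cauchy's estimates give on the cube
$$r^{|\gamma|}|\partial^\gamma F|\preceq r^2\big(|\xi|+G/\sqrt\tau\big)\le rG\,\big(T^{-\varepsilon}+r/\sqrt\tau\big).$$
After rescaling the cube to unit size, $F/(rG)$ has gradient $\asymp1$ and bounded higher derivatives. The large parameter is $ErG\gtrsim T^{3\varepsilon}$, so integration by parts in $x$ shows that (7.4) is negligible. The number of cubes is $O(T^n)$.

*Stationary cubes.* Lemma 7 and (7.3) give $|\xi'|=o(|\xi|)$. Hence $|t|\asymp|\xi|$, and $|F|\asymp|\xi|$ on the cube. Integration by parts in $E$ shows that, for any $p$, the absolute value of (7.4) is
$$\preceq r^{n-1}\Lambda^{n-1}|\xi|^{-1}(1+|\xi|/K)^{-p}.\tag{7.5}$$

It remains to count these cubes. Let $x^0,x^1$ be the chosen points of two of them, and put $w=x^1-x^0$. Choose $\beta$ with $|w_\beta|$ maximal. Since both points are inner, $|w|/\sqrt{s_\beta}\lesssim\Lambda^{-\varepsilon}$. By (6.1) and (6.2),
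$$\nabla_\beta\Phi^0(x^1)=2\mathcal Q_\beta^0(z^0)w_\beta+O(\Lambda^{-\varepsilon}|w|),\qquad\text{so}\qquad|\nabla_\beta\Phi^0(x^1)|\succeq|w| .$$
By (6.4), $|\nabla_\beta H(x^1)|\preceq G+G|w|/\sqrt\tau$. Also $|\nabla F(x^1)|\le T^\varepsilon r|\xi|$. Dividing by $|t|\asymp|\xi|$, we obtain
$$|w|\preceq T^\varepsilon r+|w|\,T^\varepsilon r/\sqrt\tau .$$
By (7.3), this gives $|w|\preceq T^\varepsilon r$. So there are $\preceq T^{(n-1)\varepsilon}$ stationary cubes.

Summing (7.5), we bound the total error by a constant times
$$\Lambda^{n-1}\sum_{\xi_0\ne0}|\xi_0|^{-1}(\Lambda|\xi_0|)^{-\frac{n-1}2+C\varepsilon}(1+|\xi_0|/K)^{-p}\lesssim\Lambda^{n-1+2C\varepsilon}(K/\Lambda)^{\frac{n-1}2}.\qquad\Box$$

### 7.3. From eigenvalues to lattice points

Fix the parities. For a piece, write $I_m=\pi(m+\vartheta)$, where $\vartheta$ belongs to the chamber of the piece. Let $\mathsf w(m)$ be the sum of $\chi\psi(I_m)$ over all pieces of all chambers. Thus $0\le\mathsf w\le2^{n-1}$.

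**Lemma 8.** *(a) If $\chi\psi(I_m)\ne0$ and $|I_m|\asymp\Lambda$, then $\alpha^m$ lies in the chamber of the piece, and $|\Lambda_m-h(I_m)|\preceq(\Lambda\kappa)^{-1}$.*

*(b) The number of $m$ with $|\Lambda_m-\Lambda|\le\Lambda^\varepsilon$ and $\mathsf w(m)\ne1$ is $O(\mu\Lambda^{n-1+C\varepsilon})$.*

*Proof.* We start with an observation. Let $I=EJ(\alpha)$, where $E\asymp\Lambda$ and $\alpha$ is an inner point of a chart with $\tau\ge\mu$. Let $I'$ have positive components and satisfy $|I'-I|\le\Lambda^{3\varepsilon}$. By Corollary 1 and Lemma 6(d), $I'=E'J(\alpha')$ for a chamber point $\alpha'$ of the same chart. By Lemma 1(a), this is the only such representation with $\alpha'\in\mathcal A$. The set of these $I'$ is convex, so (4.2) gives
$$h(I')-h(I)=\bar\nu\cdot(I'-I),\qquad\text{with all }\bar\nu_j\asymp1.\tag{7.6}$$

(a) By Lemma 3(a), the observation applies to $I=I_m$ and $I'=\Lambda_mJ(\alpha^m)$. So $\alpha^m$ is a chamber point of the chart, with $\tau(\alpha^m)\asymp\tau$ and $J_j(\alpha^m)\asymp\mu_j$. Now use Lemma 3(b) and (7.6).

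(b) Let $C_1$ be a large constant. Suppose that $\tau(\alpha^m)$ and all $J_j(\alpha^m)$ are at least $C_1\mu$. Apply the observation in the chart centred at $\alpha^m$, with $I'=I_m$. It shows that the pieces of this chamber sum to $1$ at $I_m$. By (a), the other chambers contribute nothing. Hence $\mathsf w(m)=1$.

If $\tau(\alpha^m)\le C_1\mu$, then $\pi m$ lies within $O(\Lambda^\varepsilon)$ of $\Lambda J(\{\tau\le C_1\mu\})$. Lemma 1(c) gives the required bound on the number of these $m$.

For the remaining $m$ we have $\tau(\alpha^m)\ge C_1\mu$ and $m_j\lesssim\mu\Lambda$ for some $j$. Fix $l\ne j$ and put $m'=m+\lceil\Lambda^{2\varepsilon}\rceil\mathbf e_l$. Lemma 3(a) and (7.6) give $\Lambda_{m'}-\Lambda_m\gtrsim\Lambda^{2\varepsilon}$. By the monotonicity in Lemma 2, a lattice line parallel to $\mathbf e_l$ contains $O(\Lambda^{2\varepsilon})$ of the points being counted. Only $O(\mu\Lambda^{n-1})$ such lines occur. $\Box$

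### 7.4. End of the proof

Let $\Gamma$ be a real even Schwartz function whose Fourier transform has small support and equals $1$ near $0$. By [9, Proposition 2.1], the function $\sum\Gamma(\Lambda-\Lambda_m)$ decreases rapidly as $\Lambda\to-\infty$, and equals $nc_{\mathcal E}\Lambda^{n-1}+O(\Lambda^{n-3})$ as $\Lambda\to+\infty$. The term of order $n-2$ is absent because the subprincipal symbol of $\sqrt{-\Delta}$ vanishes. Hence
$$(N*\Gamma)(\Lambda)=c_{\mathcal E}\Lambda^n+O(\Lambda^{n-2}\log\Lambda).$$

The function $\mathbf 1_{[0,\infty)}-\mathbf 1_{[0,\infty)}*\Gamma$ is rapidly decreasing, odd away from $0$, and of bounded variation. Let $g$ be its product with an even smooth cutoff to $[-\Lambda^\varepsilon,\Lambda^\varepsilon]$. Then
$$N(\Lambda)-(N*\Gamma)(\Lambda)=\sum_{\varpi,m}g(\Lambda-\Lambda_m)+O(1).$$
By Lemma 8(b), we may insert the factor $\mathsf w(m)$ at an admissible cost. It remains to estimate, for one piece,
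$$\Sigma=\sum_m\chi\psi(I_m)\,g(\Lambda-\Lambda_m).$$

Put $K=\min(1/\mu,\ \kappa\Lambda^{1-\varepsilon})$. Write $g=g_1-g_2$, where $g_1$ and $g_2$ are bounded, nondecreasing, and locally constant outside $[-\Lambda^\varepsilon,\Lambda^\varepsilon]$. Mollify the functions $g_1(t\pm2/K)-g_2(t\mp2/K)$ at scale $1/K$. The resulting functions $g_\pm$ satisfy the hypotheses of Proposition 3, and
$$g_-(t)\le g(t+t')\le g_+(t)\quad\text{for }|t'|\le1/K,\qquad\int g_\pm=O(1/K).$$
By Lemma 8(a), $\Sigma$ lies between the two lattice sums of Proposition 3 for $g_-$ and $g_+$.

The derivative of $E^{n-1}\psi(EJ)$ in $E$ is $O(\Lambda^{n-2})$. So, by (7.2), the integrals in Proposition 3 are in absolute value
$$\preceq\kappa\big(\Lambda^{n-1}/K+\Lambda^{n-2+\varepsilon}\big)\lesssim\mu\Lambda^{n-1}+\Lambda^{n-2+\varepsilon}.$$
The error terms are $O(\mu\Lambda^{n-1+C\varepsilon})$, because
$$(K/\Lambda)^{\frac{n-1}2}\le(\mu\Lambda)^{-\frac{n-1}2}=\mu .$$
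Summing over the pieces and the parities, we bound the remainder by $O(\mu\Lambda^{n-1+C\varepsilon})$. Since $\mu\Lambda^{n-1}=\Lambda^{n-2+2/(n+1)}$ and $\varepsilon$ is arbitrarily small, Theorem 1 is proved. $\Box$

## 8. Short spectral windows. Nondegeneracy of the flow

Subtracting two instances of Theorem 1 gives the following.

**Corollary 2.** *Let $\varepsilon>0$ and $\Lambda^{-\frac{n-1}{n+1}+\varepsilon}\le\delta\le1$. Then $N(\Lambda+\delta)-N(\Lambda)\sim nc_{\mathcal E}\,\delta\Lambda^{n-1}$ as $\Lambda\to\infty$. An eigenvalue $\Lambda$ of $\sqrt{-\Delta}$ has multiplicity $O(\Lambda^{n-2+\frac2{n+1}+\varepsilon})$.*

In each chamber, the Liouville actions are obtained from $EJ$ by a constant linear change of variables. Theorem 2 therefore has a dynamical form.

**Corollary 3.** *The Hamiltonian $h^2/2$ of the geodesic flow on $\mathcal E$ is nondegenerate, both in Kolmogorov's sense and isoenergetically, on every regular Liouville torus. Its Hessian in the actions has as many negative eigenvalues as there are indices $k$ with $\alpha_k<a_k$.*

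*Proof.* The Hessian is $dh\otimes dh+h\,d^2h$, and the radial direction lies in the kernel of $d^2h$. On the tangent space of a level set of $h$, the form $d^2h$ is given by Theorem 2. $\Box$

**Remark 1.** We do not claim that the exponent in Theorem 1 is optimal. The constants depend on the differences $a_i-a_{i-1}$, and ellipsoids with repeated semi-axes are not covered. Some restriction is necessary, since on the round sphere the remainder has order $\Lambda^{n-1}$.
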